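\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ave}{\operatorname{ave}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Chat}{\widehat{C}}
\newcommand{\chat}{\widehat{c}}
\newcommand{\qhat}{\widehat{q}}
\newcommand{\ghat}{\widehat{g}}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\cut}[1]{\langle #1\rangle}

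\title{Minimax Conformal Regression under Long Memory\\ at Every Forecast Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prediction intervals for regression with long-memory errors, computed from one trajectory of length $N$ for the response $h$ steps ahead. The known guarantees for conformal intervals under long memory do not condition on the past, and their sharp rates are confined to Gaussian errors and to one procedure. We ask for nominal coverage conditional on the entire past, together with the length of the shortest interval that has this property, and we determine the best accuracy that any procedure can achieve. Suppose that the errors form an invertible linear process with unknown coefficients of order at most $j^{-\beta}$, $1/2<\beta<1$, and that the regression function is $s$-H\"older in $p$ covariates. We prove that the minimax rate is
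\[
N^{-2s/(2s+p)}+\Big(N^{-1}\textstyle\sum_{j=1}^{\min(h,N)}j^{2-4\beta}\Big)^{1/2},
\]
uniformly in $h$ and with no logarithmic gap. A split conformal interval attains it without knowing $\beta$ or the innovation law, which may be non-Gaussian and skewed. For an arbitrary learner, the first term of the upper bound becomes its mean squared error up to an additive constant. At a fixed horizon, long memory therefore does not slow the rate at all. The slow rates found earlier are those of the horizons $h\ge N$, where no method can improve them.
\end{abstract}

\section{Introduction}\label{sec:intro}

Split conformal regression surrounds a fitted model with a band whose radius is an order statistic of held-out residuals \citep{vovk,lei}. Such an interval is judged by its coverage and by its length. In forecasting, both should be judged given what is known when the forecast is made \citep{christoffersen}. An interval with correct marginal coverage can miss far too often during a long excursion of a persistent series, and it is wider than necessary because it treats the predictable part of the series as noise. The natural benchmark is the shortest interval with nominal coverage given the whole past. Under long memory this benchmark depends on infinitely many unknown coefficients, and sample quantiles converge slowly. This paper determines how closely the benchmark can be approached.

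The marginal coverage of split conformal prediction on dependent data has been bounded through mixing and switch coefficients \citep{oliveira,barber}, for rolling origins by \citet{halkiewicz}, and through functional dependence by \citet{zhaia,zhaib}. The last of these papers also derives limit laws for realized coverage under Gaussian long memory, with a predictor trained on independent data. Conditional guarantees are given by \citet{xuxie} for short-memory errors and by \citet{heyang} for multi-step forecasts given a covariate; the minimax rates of the latter concern the calibration of a given score. For spatial data, \citet{sensaha} whiten the residuals before calibrating them.

The closest work is that of \citet{zhaia}, who compare the calibrated length with the length of an oracle that conditions on the covariate only. Their general bound is linear in the uniform error of the learner, and under long memory its calibration term is $N^{1/2-\beta}$ when the blocks are of order $N$. For a Gaussian linear process with a constant covariate they obtain the faster rates $N^{1-2\beta}$, $(\log N/N)^{1/2}$ and $N^{-1/2}$ for $\beta$ below, at and above $3/4$. They trace this gain to symmetry, expect it to persist for symmetric non-Gaussian innovations, and observe in simulations that it is lost under skewness. Their lower bound applies to conformalized median regression. It was thus left open what the best procedure can achieve, whether the fast rate survives covariates and skewness, and what can be guaranteed given the past.

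We answer these questions as follows.
\begin{enumerate}
\item We show that, once the conformal interval is centered at the shortest interval of earlier residuals, both its conditional coverage and its length depend on the forecast error only through its \emph{square} (Theorem~\ref{thm:cal}). This holds for any forecasts, including rolling refits, and for skewed innovations. The same analysis proves the extension to symmetric innovations that \citet{zhaia} expected (Corollary~\ref{cor:sym}).
\item We construct, from any regression learner, an $h$-step forecast that is accurate enough for this calibration, without a parametric model for the memory and uniformly in $h$ (Theorems~\ref{thm:forecast} and~\ref{thm:upper}).
\item We prove a matching lower bound over all procedures (Theorems~\ref{thm:lower} and~\ref{thm:minimax}). The price of memory is $N^{-1/2}$ at every fixed horizon, for every $\beta$, and it grows with $h$ until it reaches the rate of \citet{zhaia} at $h\asymp N$. We know of no earlier minimax rate for prediction intervals under long memory.
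\end{enumerate}
As an illustration, take the Gaussian process with $\beta=.6$ simulated by \citet{zhaia}. Their interval for the next observation approaches the length of its oracle at the rate $N^{-.2}$. The interval of this paper approaches an oracle that is $30\%$ shorter, at the rate $N^{-1/2}$, and its coverage given the past converges at the same rate.

Section~\ref{sec:setup} describes the model and the procedure, Section~\ref{sec:main} gives the assumptions and the upper bounds, Section~\ref{sec:minimax} gives the lower bounds, and Section~\ref{sec:discussion} comments on the limits of the theory. The appendices contain the proofs and the sources of the techniques they use.

\section{Problem Setup and Procedure}\label{sec:setup}

We consider the regression model
\begin{equation}\label{eq:model}
Y_t=g(X_t)+G_t,\qquad G_t=\sum_{j\ge0}a_j\eps_{t-j},
\end{equation}
where the innovations $\eps_t$ are i.i.d.\ with mean zero and variance one, and the covariates $(X_t)$ form a strictly stationary process independent of $(\eps_t)$. The function $g$, the coefficients $a_j$ and the law of $\eps_t$ are unknown. We observe $(X_t,Y_t)$ for $1\le t\le N$ together with $X_{N+h}$, and we predict $Y_{N+h}$. The level $\alpha\in(0,1)$ is fixed, while the horizon $h\ge1$ may depend on $N$ in any way.

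\subsection{The Oracle Given the Past}\label{sec:oracle}

Let $\Fcal_t$ be generated by the innovations up to time $t$ and by all covariates, and write
\begin{equation}\label{eq:split}
Y_t=\mu_t+U_t,\qquad U_t=\sum_{j=0}^{h-1}a_j\eps_{t-j}.
\end{equation}
The oracle forecast $\mu_t$ is $\Fcal_{t-h}$-measurable, and its error $U_t$ is independent of $\Fcal_{t-h}$. Hence the shortest interval with coverage $1-\alpha$ given $\Fcal_{t-h}$ has the deterministic length
\[
L_h=\min\{\len J:\ J\text{ a closed interval},\ \Prob(U_t\in J)\ge1-\alpha\}.
\]
We define $L_\infty$ in the same way with $G_t$ in place of $U_t$. Adding independent noise cannot shorten the shortest interval, so $L_h\le L_\infty$. In turn, $L_\infty$ is at most the length of either oracle of \citet{zhaia}. The risk of an interval $\Chat$ is
\begin{equation}\label{eq:risk}
\Risk_h(\Chat)=\E\big|\Prob(Y_{N+h}\in\Chat\mid\Fcal_N)-(1-\alpha)\big|+\E\big|\len\Chat-L_h\big|.
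\end{equation}
By Jensen's inequality, its first term also bounds the mean coverage error given the observed data, and the marginal coverage error. Our rates are expressed through
\begin{equation}\label{eq:rate}
v_h=\sum_{j=1}^hj^{2-4\beta},\qquad
r_{N,h}=\Big(\frac{v_{h\wedge N}}{N}\Big)^{1/2}\asymp
\begin{cases}
(h\wedge N)^{3/2-2\beta}N^{-1/2},&1/2<\beta<3/4,\\
\{\log(1+h\wedge N)/N\}^{1/2},&\beta=3/4,\\
N^{-1/2},&3/4<\beta<1.
\end{cases}
\end{equation}

\subsection{Calibration around the Shortest Interval}\label{sec:calibration}

Let $\muhat_t$ be forecasts made $h$ steps ahead, with residuals $e_t=Y_t-\muhat_t$. We use two adjacent blocks $I_1=\{N-2m+1,\ldots,N-m\}$ and $I_2=\{N-m+1,\ldots,N\}$ and the conformal rank $k_m=\lceil(m+1)(1-\alpha)\rceil$. Let $\chat$ be the midpoint of the shortest closed interval that contains at least $k_m$ residuals of $I_1$, the leftmost one in case of ties. Let $\qhat$ be the $k_m$-th smallest of $|e_t-\chat|$, $t\in I_2$. The interval for $Y_t$ is
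\begin{equation}\label{eq:interval}
\Chat_t=[\muhat_t+\chat-\qhat,\ \muhat_t+\chat+\qhat].
\end{equation}
The second step is ordinary split conformal calibration. The interval of the first step is the \emph{shorth} \citep{grubel}, which \citet{olive} used for prediction from regression residuals; see \citet{lebars} for length minimization in conformal regression with independent data.

\subsection{The Forecast}\label{sec:forecast}

Let any measurable learner produce $\ghat$ from the observations at times $1,\ldots,n$. We measure its error up to an additive constant: $\Ecal_n$ denotes a number such that
\begin{equation}\label{eq:train}
\E\{\ghat(X_t)-g(X_t)-\kappa_n\}^2\le\Ecal_n\qquad\text{for all }t>n,
\end{equation}
for some function $\kappa_n$ of the training data, which need not be known. The distinction matters because the level of $g$ is the part that long memory makes hard to estimate \citep{efromovich,yang}.

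For $h>n$ the forecast is simply $\muhat_t=\ghat(X_t)$. For $h\le n$ we add a long autoregression of the residuals $Z_t=Y_t-\ghat(X_t)$. With the weights $w_j=\{(h+j)\log^2(e+j/h)\}^{-1}$, put, for $t>3n$ and $\theta\in\R^n$,
\[
\bar Z_t=\frac1n\sum_{j=0}^{n-1}Z_{t-h-j},\qquad
W_t=\big(w_j^{1/2}(Z_{t-h-j}-\bar Z_t)\big)_{0\le j<n},\qquad
\mu_t(\theta)=\ghat(X_t)+\bar Z_t+\theta^\top W_t.
\]
Divide the times $3n+1,\ldots,3n+Kh$, where $K=\lfloor n/h\rfloor$, into consecutive blocks $B_1,\ldots,B_K$ of length $h$. Starting from $\theta_1=\theta_2=0$, take one gradient step per block:
\begin{equation}\label{eq:ogd}
\gamma_i=2\sum_{t\in B_i}\{\mu_t(\theta_i)-Y_t\}W_t,\qquad
\Gamma_i=\sum_{j\le i}|\gamma_j|^2,\qquad
\theta_{i+2}=\mathrm{Proj}_R\big(\theta_i-R\,\Gamma_i^{-1/2}\gamma_i\big).
\end{equation}
Here $|\cdot|$ is the Euclidean norm, $\mathrm{Proj}_R$ is the projection onto the ball $\{|\theta|\le R\}$, and no step is taken if $\Gamma_i=0$. This run forecasts $Y_t$, $t\in B_i$, by $\mu_t(\theta_i)$. The delay of two blocks ensures that no response after time $t-h$ is used.

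The final forecast $\muhat_t$ is the average of $Kh$ such forecasts of $Y_t$: for each $l\in\{3n+1,\ldots,3n+Kh\}$, the whole run, including the fit of $\ghat$, is applied to the series shifted so that $t$ becomes time $l$. Thus $\muhat_t$ depends on $X_t$ and on the observations at times $t-4n+1,\ldots,t-h$.

\section{Main Results}\label{sec:main}

We use three assumptions, with constants $A\ge1$ and $1/2<\beta<1$ and a fixed positive continuous function $f_*$ on $\R$. In this section $C$ depends only on $\alpha$, $\beta$, $A$, $f_*$ and, where the forecast of Section~\ref{sec:forecast} is used, $R$. It never depends on $h$.

\begin{assumption}[Regular innovations]\label{ass:innov}
$\E\eps_0^4\le A$, the characteristic function $\varphi$ of $\eps_0$ satisfies $\int|u\varphi(u)|\,du\le A$, and the density of $\eps_0$ is at least $f_*$.
\end{assumption}

Assumption~\ref{ass:innov} involves neither symmetry nor unimodality, and the shortest interval need not be unique. After standardization it holds, for suitable $A$ and $f_*$, for finite normal mixtures, for the Gumbel law and for Student laws with more than four degrees of freedom.

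\begin{assumption}[Memory]\label{ass:memory}
$|a_0|\ge1/A$, and $|a_j|\le A(1+j)^{-\beta}$ for all $j\ge0$.
\end{assumption}

This is the coefficient condition of \citet{zhaia}, with the variance of $G_t$ left unknown. The third assumption allows the innovations to be recovered from the observed past.

\begin{assumption}[Invertibility]\label{ass:invert}
The coefficients defined by $\sum_j\pi_jz^j=1/\sum_ja_jz^j$ satisfy $|\pi_j|\le A(1+j)^{\beta-2}$ for all $j\ge0$.
\end{assumption}

Assumptions~\ref{ass:memory} and~\ref{ass:invert} hold for every causal and invertible ARFIMA process with memory parameter $1-\beta$, and for every causal and invertible ARMA process with any $\beta$. They are upper bounds only, so the coefficients may be irregular and may change sign.

The first theorem concerns calibration alone and applies beyond the model \eqref{eq:model}.

\begin{theorem}[Calibration of arbitrary forecasts]\label{thm:cal}
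Suppose that Assumptions~\ref{ass:innov} and~\ref{ass:memory} hold. Let $(\Fcal_t)$ be any filtration such that $\eps_t$ is $\Fcal_t$-measurable and independent of $\Fcal_{t-1}$. Let $Y_t=\mu_t+U_t$ with $U_t$ as in \eqref{eq:split}, where $\mu_t$ and the forecast $\muhat_t$ are arbitrary $\Fcal_{t-h}$-measurable variables. Let $m\ge\max(h,2/\alpha)$ and $t_*\ge N+h$, and suppose that $\E(\muhat_t-\mu_t)^2\le\delta^2$ for $t\in I_1\cup I_2\cup\{t_*\}$. Then
\[
\E\big|\Prob(Y_{t_*}\in\Chat_{t_*}\mid\Fcal_{t_*-h})-(1-\alpha)\big|+\E\big|\len\Chat_{t_*}-L_h\big|\le C(\delta^2+r_{m,h}).
\]
\end{theorem}

Theorem~\ref{thm:cal} is proved in Appendix~\ref{app:cal}. The series may be nonstationary, $\mu_t$ may be nonlinear in the past, and the model may be refitted at every step. The bound has a simple source. To first order, forecast errors and long memory both act on the empirical distribution of the residuals as a \emph{translation}. A shortest interval maximizes its probability among its translates, so a translation changes its coverage only at second order. An interval centered at the median shares this insensitivity when the law is symmetric, but not in general.

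The forecast error $\delta^2$ can be made as small as the calibration error.

\begin{theorem}[Accuracy of the forecast]\label{thm:forecast}
Suppose that \eqref{eq:model} and Assumptions~\ref{ass:innov}--\ref{ass:invert} hold. There is $R_0=R_0(A,\beta)$, bounded for $\beta$ in compact subsets of $(1/2,1)$, such that for $R\ge R_0$ and $1\le h\le n$ the forecast of Section~\ref{sec:forecast} satisfies
\[
\E(\muhat_t-\mu_t)^2\le C(\Ecal_n+r_{n,h}).
\]
\end{theorem}

The forecast is fitted and evaluated on the same trajectory. Results of this kind under long memory were obtained for least-squares autoregression by \citet{godetb} and for parametric ARFIMA models by \citet{chi}. Those are asymptotic expansions at a fixed horizon, whereas we need a bound that is uniform up to $h=n$. Combining the two theorems gives the guarantee for the complete procedure.

\begin{theorem}[Conditional coverage and accuracy of length]\label{thm:upper}
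Suppose that \eqref{eq:model} and Assumptions~\ref{ass:innov}--\ref{ass:invert} hold, and let $N\ge18/\alpha$, $m=n=\lfloor N/6\rfloor$ and $R\ge R_0$. For every learner and every $h\ge1$, the interval \eqref{eq:interval} with the forecasts of Section~\ref{sec:forecast} satisfies
\[
\Risk_h(\Chat_{N+h})\le C(\Ecal_n+r_{N,h}).
\]
For $h>n$, Assumption~\ref{ass:invert} is not needed.
\end{theorem}

Theorems~\ref{thm:forecast} and~\ref{thm:upper} are proved in Appendix~\ref{app:forecast}. The procedure does not use $\beta$, and one radius $R$ serves all $\beta$ in a compact range. At a fixed horizon, a learner with $L^2$ error $O(N^{-1/4})$ up to a constant already yields root-$N$ conditional coverage and length.

Our analysis also covers conformalized median regression with a constant covariate, the procedure of \citet[Theorem~4]{zhaia}.

\begin{corollary}[Symmetric non-Gaussian innovations]\label{cor:sym}
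Let $Y_t=\mu+G_t$, suppose that Assumptions~\ref{ass:innov} and~\ref{ass:memory} hold with a symmetric law of $\eps_0$, and let $q_\alpha$ be the $(1-\alpha)$-quantile of $|G_0|$. Let $\muhat$ be any random variable, and let $\qhat$ be the $k_m$-th smallest of $|Y_t-\muhat|$ over $m\ge2/\alpha$ consecutive times. Then
\[
\E|2\qhat-2q_\alpha|\le C\{\E(\muhat-\mu)^2+r_{m,m}\}.
\]
\end{corollary}

This is their Gaussian bound, including the logarithm at $\beta=3/4$. The proof is in Appendix~\ref{app:calproof}, which also treats the Laplace innovations of their simulations.

\section{Minimax Optimality}\label{sec:minimax}

The term $r_{N,h}$ cannot be improved, even if $g$ and the innovation law are known and only the number $L_h$ is to be estimated.

\begin{theorem}[Lower bound]\label{thm:lower}
There are $A_0=A_0(\beta)\ge3$ and $c=c(\alpha,\beta)>0$ with the following property. For all $N\ge1$ and $1\le h\le\infty$ there are two models \eqref{eq:model}, with $g=0$, standard normal innovations, a common covariate law, and coefficients satisfying Assumptions~\ref{ass:memory} and~\ref{ass:invert} with $A=A_0$, such that every estimator $\widehat L$ satisfies, in at least one of them,
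\begin{equation}\label{eq:lowerlength}
\E|\widehat L-L_h|\ge c\,r_{N,h}.
\end{equation}
If $h<\infty$, every prediction interval $\Chat$ satisfies, in at least one of them,
\begin{equation}\label{eq:loweronesided}
\E\big\{1-\alpha-\Prob(Y_{N+h}\in\Chat\mid\Fcal_N)\big\}_++\E\big(\len\Chat-L_h\big)_+\ge c\,r_{N,h}.
\end{equation}
\end{theorem}

By \eqref{eq:loweronesided}, the rate does not come from penalizing overcoverage or shortness: every interval undercovers or is too long by this amount. The case $h=\infty$ shows that the rate of \citet{zhaia} for blocks of comparable size is optimal among all procedures that aim at their oracle, when the variance is unknown.

To make the training term explicit, let $\mathcal P$ be the class of models \eqref{eq:model} that satisfy Assumptions~\ref{ass:innov}--\ref{ass:invert}, whose covariates are i.i.d.\ uniform on $[0,1]^p$, and in which $g$ has H\"older norm of order $s>0$ at most one. We take $A\ge A_0$ and $f_*$ below the standard normal density.

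\begin{theorem}[Minimax rate]\label{thm:minimax}
For all $N\ge18/\alpha$ and all $h\ge1$,
\[
\inf_{\Chat}\ \sup_{\mathcal P}\ \Risk_h(\Chat)\ \asymp\ N^{-2s/(2s+p)}+r_{N,h},
\]
where the infimum is over all prediction intervals and the constants depend only on $\alpha$, $\beta$, $A$, $f_*$, $s$ and $p$. The interval of Theorem~\ref{thm:upper} attains this rate with a piecewise polynomial learner tuned to $s$.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:lower}. The first term is the squared error rate of regression with independent noise, and the second dominates it when $s\ge p/2$. Memory enters the rate only through $v_{h\wedge N}$, the order of the sum of the squared autocorrelations at lags below $h\wedge N$. Correlation at lags beyond the horizon is absorbed by the forecast.

\section{Discussion}\label{sec:discussion}

In regression with linear long-memory errors, the horizon determines how much the memory costs. A conformal interval can match the oracle that knows the model and the infinite past, in both coverage and length, at the rate of independent data when the horizon is fixed, and at the best possible rate when it grows.

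The additive structure is essential. If $Y_t=\exp(\mu+G_t)$ with Gaussian ARFIMA errors, the marginal oracle length is proportional to $e^\mu$, and $\mu$ cannot be estimated faster than $N^{1/2-\beta}$ \citep{adenstedt}. Memory in the scale is therefore outside our theory, and so are discrete innovations, although the marginal bounds of \citet{zhaia} allow both. Our coverage guarantee is an error bound under the stated assumptions and is not distribution-free. Finally, the forecast was designed for its analysis: it needs the radius $R$ and many refits, and we have neither optimized the constants nor studied it numerically.

\begin{thebibliography}{99}
\small
\bibitem[Adenstedt(1974)]{adenstedt} R.~K. Adenstedt. On large-sample estimation for the mean of a stationary random sequence. \emph{Ann. Statist.}, 2:1095--1107, 1974.
\bibitem[Barber and Pananjady(2026)]{barber} R.~F. Barber and A.~Pananjady. Predictive inference for time series: why is split conformal effective despite temporal dependence? arXiv:2510.02471, 2026.
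\bibitem[Chan et~al.(2013)]{chi} N.~H. Chan, S.-F. Huang and C.-K. Ing. Moment bounds and mean squared prediction errors of long-memory time series. \emph{Ann. Statist.}, 41:1268--1298, 2013.
\bibitem[Chan and Ling(2008)]{chanling} N.~H. Chan and S.~Ling. Residual empirical processes for long and short memory time series. \emph{Ann. Statist.}, 36:2453--2470, 2008.
\bibitem[Christoffersen(1998)]{christoffersen} P.~F. Christoffersen. Evaluating interval forecasts. \emph{Internat. Econom. Rev.}, 39:841--862, 1998.
\bibitem[Dehling and Taqqu(1989)]{dehling} H.~Dehling and M.~S. Taqqu. The empirical process of some long-range dependent sequences with an application to U-statistics. \emph{Ann. Statist.}, 17:1767--1783, 1989.
\bibitem[Efromovich(1999)]{efromovich} S.~Efromovich. How to overcome the curse of long-memory errors. \emph{IEEE Trans. Inform. Theory}, 45:1735--1741, 1999.
\bibitem[Flajolet and Odlyzko(1990)]{flajolet} P.~Flajolet and A.~Odlyzko. Singularity analysis of generating functions. \emph{SIAM J. Discrete Math.}, 3:216--240, 1990.
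\bibitem[Godet(2007a)]{godeta} F.~Godet. Linear prediction of long-memory processes: asymptotic results on mean-squared errors. arXiv:0705.1927, 2007a.
\bibitem[Godet(2007b)]{godetb} F.~Godet. Prediction of long memory processes on same-realisation. arXiv:0712.1922, 2007b.
\bibitem[Gr\"ubel(1988)]{grubel} R.~Gr\"ubel. The length of the shorth. \emph{Ann. Statist.}, 16:619--628, 1988.
\bibitem[Halkiewicz(2026)]{halkiewicz} S.~M.~S. Halkiewicz. Rolling-origin conformal prediction under local stationarity and weak dependence. arXiv:2605.08422, 2026.
\bibitem[Hall and Heyde(1980)]{hallheyde} P.~Hall and C.~C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\bibitem[Han et~al.(2024)]{han} Y.~Han, T.~Jiang and Y.~Wu. Prediction from compression for models with infinite memory, with applications to hidden Markov and renewal processes. In \emph{COLT}, 2024.
\bibitem[He and Yang(2026)]{heyang} S.~He and Y.~Yang. Conformal prediction for multi-step forecasting: conditional coverage and sharp score calibration rates. arXiv:2611.12004, 2026.
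\bibitem[Ho and Hsing(1996)]{hohsing} H.-C. Ho and T.~Hsing. On the asymptotic expansion of the empirical process of long-memory moving averages. \emph{Ann. Statist.}, 24:992--1024, 1996.
\bibitem[Le~Bars and Humbert(2025)]{lebars} B.~Le~Bars and P.~Humbert. On volume minimization in conformal regression. In \emph{ICML}, 2025.
\bibitem[Lei et~al.(2018)]{lei} J.~Lei, M.~G'Sell, A.~Rinaldo, R.~J. Tibshirani and L.~Wasserman. Distribution-free predictive inference for regression. \emph{J. Amer. Statist. Assoc.}, 113:1094--1111, 2018.
\bibitem[Olive(2007)]{olive} D.~J. Olive. Prediction intervals for regression models. \emph{Comput. Statist. Data Anal.}, 51:3115--3122, 2007.
\bibitem[Oliveira et~al.(2024)]{oliveira} R.~I. Oliveira, P.~Orenstein, T.~Ramos and J.~V. Romano. Split conformal prediction and non-exchangeable data. \emph{J. Mach. Learn. Res.}, 25, 2024.
\bibitem[Sen and Saha(2026)]{sensaha} A.~B. Sen and A.~Saha. Conformal prediction for spatially dependent data via sequential whitening. arXiv:2610.10168, 2026.
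\bibitem[Streeter and McMahan(2010)]{streeter} M.~Streeter and H.~B. McMahan. Less regret via online conditioning. arXiv:1002.4862, 2010.
\bibitem[Tsybakov(2009)]{tsybakov} A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem[Vovk et~al.(2005)]{vovk} V.~Vovk, A.~Gammerman and G.~Shafer. \emph{Algorithmic Learning in a Random World}. Springer, 2005.
\bibitem[Weinberger and Ordentlich(2002)]{weinberger} M.~J. Weinberger and E.~Ordentlich. On delayed prediction of individual sequences. \emph{IEEE Trans. Inform. Theory}, 48:1959--1976, 2002.
\bibitem[Wu(2003)]{wu} W.~B. Wu. Empirical processes of long-memory sequences. \emph{Bernoulli}, 9:809--831, 2003.
\bibitem[Xu and Xie(2023)]{xuxie} C.~Xu and Y.~Xie. Conformal prediction for time series. \emph{IEEE Trans. Pattern Anal. Mach. Intell.}, 45, 2023.
\bibitem[Yang(2001)]{yang} Y.~Yang. Nonparametric regression with dependent errors. \emph{Bernoulli}, 7:633--655, 2001.
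\bibitem[Zhai et~al.(2026a)]{zhaia} P.~S. Zhai, M.~Cheng and W.~B. Wu. Valid and efficient split conformal regression for time series. arXiv:2609.33866, 2026a.
\bibitem[Zhai et~al.(2026b)]{zhaib} P.~S. Zhai, M.~Cheng and W.~B. Wu. Conformal coverage for time series: validity and inference. arXiv:2609.33868, 2026b.
\bibitem[Zinkevich(2003)]{zinkevich} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.
\end{thebibliography}

\appendix

\section{Proofs for the Calibration Step}\label{app:cal}

This appendix proves Theorem~\ref{thm:cal} and Corollary~\ref{cor:sym}. That a long-memory empirical distribution is a translate of its limit to first order is the reduction principle of \citet{dehling}, \citet{hohsing} and \citet{wu}; see \citet{chanling} for residuals. Lemma~\ref{lem:reduction} is a non-asymptotic form that is uniform in $h$ and allows arbitrary predictable perturbations. The second-order effect of the center under symmetry appears in \citet{lei} and \citet{zhaia}.

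In all appendices $d=1-\beta\in(0,1/2)$, $\|\cdot\|_2$ is the $L^2$ norm of a random variable, and $c,C$ are positive constants with the dependence allowed in the statement being proved. Assumption~\ref{ass:memory} gives
\begin{equation}\label{eq:basic}
\sum_{j<h}|a_j|\le Ch^d,\qquad\sum_{j\ge h}a_j^2\le Ch^{2d-1},\qquad
\rho(k):=\sum_{j\ge0}|a_ja_{j+|k|}|\le C(1+|k|)^{2d-1},
\end{equation}
the last by splitting the sum at $j=|k|$. Since the terms of $v_h=\sum_{j\le h}j^{4d-2}$ decrease,
\begin{equation}\label{eq:vh}
\sum_{k\in S}\rho(k)^2\le Cv_h\ \text{ if }\#S\le2h,\qquad h^{4d}\le hv_h,\qquad
\max\big(n^{-1/2},\,h^{2d}/n\big)\le r_{n,h}\ \text{ if }h\le n.
\end{equation}
For linear forms $\xi_i=\sum_k\xi_{ik}\eps_k$ put $[\xi_i,\xi_j]=\sum_k|\xi_{ik}\xi_{jk}|$. The covariance of $\xi_1\xi_2$ and $\xi_3\xi_4$ equals $\E\xi_1\xi_3\,\E\xi_2\xi_4+\E\xi_1\xi_4\,\E\xi_2\xi_3+(\E\eps_0^4-3)\sum_k\xi_{1k}\xi_{2k}\xi_{3k}\xi_{4k}$, and so
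\begin{equation}\label{eq:quad}
|\Cov(\xi_1\xi_2,\xi_3\xi_4)|\le C\big([\xi_1,\xi_3][\xi_2,\xi_4]+[\xi_1,\xi_4][\xi_2,\xi_3]\big).
\end{equation}
The bracket of $G_s$ or $U_s$ with $G_t$ or $U_t$ is at most $\rho(s-t)$.

\subsection{The Shortest Interval of the Oracle Error}

This subsection collects the deterministic facts. For $1\le h\le\infty$ let $F_h$ be the distribution function of $U_0$, and put
\[
M(x,\ell)=\Prob(|U_0-x|\le\ell/2),\qquad Q(\ell)=\max_xM(x,\ell),\qquad\Psi(x)=1-\alpha-M(x,L_h).
\]
Write $\cut y=\min(|y|,1)$ and $\bar L=2(\E G_0^2/\alpha)^{1/2}$. Chebyshev's inequality gives $L_h\le\bar L\le C$.

\begin{lemma}\label{lem:geometry}
Under Assumptions~\ref{ass:innov} and~\ref{ass:memory}, $|F_h'|+|F_h''|\le C$. Moreover, for real $x,y$, $\ell\ge0$ and $0\le L\le\bar L$:
\begin{enumerate}
\item[(i)] $|M(x,\ell)-M(x,L)|\le C\cut{\ell-L}$;
\item[(ii)] $\cut{\ell-L}\le C\{|M(x,\ell)-(1-\alpha)|+|M(x,L)-(1-\alpha)|\}$;
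\item[(iii)] $\cut{\ell-L_h}\le C|Q(\ell)-(1-\alpha)|$;
\item[(iv)] $0\le\Psi(x+y)\le2\Psi(x)+Cy^2$;
\item[(v)] $\sup|F_h-F_n|+|L_h-L_n|\le Cn^{2d-1}$ for $1\le n\le h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The characteristic function of $U_0$ is bounded by $|\varphi(a_0u)|$, so Fourier inversion bounds $F_h'$ and $F_h''$. This gives (i), the continuity of $Q$, and $Q(L_h)=1-\alpha$. With $V=U_0-a_0\eps_0$ we have $F_h'(x)\ge|a_0|^{-1}\E f_*\{(x-V)/a_0\}$ and $\E V^2\le C$. Hence $F_h'$ is bounded below on each compact set, uniformly in $h$.

Part (ii) is trivial if $M(x,L)<(1-\alpha)/2$. Otherwise $|x|\le C$ by Chebyshev's inequality, so the increasing function $M(x,\cdot)$ has derivative at least $c$ on $[0,\bar L+1]$. Thus $|M(x,\ell)-M(x,L)|\ge c\cut{\ell-L}$.

For (iii), let $x$ maximize $M(\cdot,\min(\ell,L_h))$. Then $M(x,\ell)$ and $M(x,L_h)$ both lie between $Q(\ell)$ and $1-\alpha$, and (ii) applies.

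For (iv), $\Psi\ge0$ because $Q(L_h)=1-\alpha$, and $|\Psi''|\le C$ gives $\Psi(x+y)+\Psi(x-y)\le2\Psi(x)+Cy^2$.

For (v), $F_h(x)=\E F_n(x-V)$ for a centered $V$ with $\E V^2\le Cn^{2d-1}$, and Taylor's formula bounds $F_h-F_n$. The functions $Q$ of the two horizons therefore differ by at most $Cn^{2d-1}$. Now apply (iii) at horizon $n$ with $\ell=L_h$, and recall that both lengths are at most $\bar L$.
\end{proof}

\subsection{The Residual Distribution Is Nearly a Translate}

This subsection contains the probabilistic part of the argument. In the setting of Theorem~\ref{thm:cal}, write $\Delta_t=\mu_t-\muhat_t$ and $V_t=U_t-a_0\eps_t$, so that $e_t=a_0\eps_t+V_t+\Delta_t$.

\begin{lemma}[Uniform reduction]\label{lem:reduction}
Let $\ave$ denote the average over a block of $m\ge h$ consecutive times at which $\E\Delta_t^2\le\delta^2$. Put
\[
\widehat F(x)=\ave\ind{e_t\le x},\qquad\zeta=\ave(V_t+\Delta_t),\qquad\eta=\sup_x|\widehat F(x)-F_h(x-\zeta)|.
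\]
Then $\E\eta+\E\zeta^2\le C(\delta^2+r_{m,h})$.
\end{lemma}

\begin{proof}
Minkowski's inequality gives $\|\ave V_t\|_2\le m^{-1/2}\sum_{j<h}|a_j|$, so the bound on $\E\zeta^2$ follows from \eqref{eq:basic} and \eqref{eq:vh}. For $\eta$, we compare both distribution functions with
\[
\widetilde F(x)=\ave\Prob(e_t\le x\mid\Fcal_{t-1})=\ave F_1(x-V_t-\Delta_t).
\]

\emph{Step 1: the martingale part.} Let $D=\widehat F-\widetilde F$. Since $F_1(x)\{1-F_1(x)\}\le\min(1,a_0^2/x^2)$, orthogonality of martingale differences gives $\sum_{j\in\mathbb Z}\E D(j)^2\le C/m$. For an interval $J=(x,y]$ put $D(J)=D(y)-D(x)$ and $p_t(J)=\Prob(e_t\in J\mid\Fcal_{t-1})$. Rosenthal's inequality \citep[Theorem~2.12]{hallheyde} states that martingale differences $\xi_t$ satisfy $\E(\sum\xi_t)^4\le C\E\{\sum\E(\xi_t^2\mid\Fcal_{t-1})\}^2+C\sum\E\xi_t^4$. Hence
\[
\E D(J)^4\le Cm^{-2}\ave\E p_t(J)^2+Cm^{-3}\ave\E p_t(J).
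\]
Sum this over all dyadic intervals $J\subset\R$ of length $2^{-l}$, where $1\le2^l\le m$. As $\sum_Jp_t(J)=1$ and $p_t(J)\le C2^{-l}$, we obtain $\E\sup_J|D(J)|\le C2^{-l/4}m^{-1/2}$. Every point of the finest of these grids is reached from an integer through at most one interval of each level. Passing from the grid to all $x$ costs $C/m$, because $\widehat F$ is monotone and $\widetilde F$ is $C$-Lipschitz. Therefore $\E\sup_x|D(x)|\le Cm^{-1/2}$.

\emph{Step 2: Fourier inversion.} Let $\chi=\chi(u)=\prod_{1\le j<h}\varphi(a_ju)$ be the characteristic function of $V_t$. The characteristic functions of $\widetilde F$ and $F_h(\cdot-\zeta)$ differ by $\varphi(a_0u)T(u)$, where $T(u)=\ave e^{\ii u(V_t+\Delta_t)}-\chi e^{\ii u\zeta}$. By the inversion formula,
\[
\sup_x|\widetilde F(x)-F_h(x-\zeta)|\le\frac1\pi\int\frac{|\varphi(a_0u)|\,|T(u)|}{|u|}\,du.
\]
By Assumption~\ref{ass:innov}, it suffices to prove $\E|T(u)|\le Cu^2(\delta^2+r_{m,h})$. We have $T=T_1+T_2+T_3$ with
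\begin{align*}
T_1&=\ave\big(e^{\ii uV_t}-\chi-\ii u\chi V_t\big),\qquad T_2=\ave\big\{(e^{\ii u\Delta_t}-1)(e^{\ii uV_t}-\chi)\big\},\\
T_3&=\chi\ave\big(e^{\ii u\Delta_t}-1-\ii u\Delta_t\big)-\chi\big(e^{\ii u\zeta}-1-\ii u\zeta\big),
\end{align*}
and $\E|T_3|\le u^2(\delta^2+\E\zeta^2)/2$.

\emph{Step 3: the term $T_1$.} Put $\xi_{t,j}=e^{\ii ua_j\eps_{t-j}}-\varphi(a_ju)$, which is centered with $\|\xi_{t,j}\|_2\le|ua_j|$. Expanding the product $e^{\ii uV_t}=\prod_{1\le j<h}\{\varphi(a_ju)+\xi_{t,j}\}$ gives
\[
e^{\ii uV_t}-\chi-\ii u\chi V_t=\sum_{1\le j<h}\Big\{\prod_{k\ne j}\varphi(a_ku)\Big\}\big\{\xi_{t,j}-\ii ua_j\varphi(a_ju)\eps_{t-j}\big\}+\Theta_t,
\]
where $\Theta_t$ collects the products with at least two factors $\xi_{t,j}$. For fixed $j$, the terms in the second pair of braces are centered and independent over $t$. Their $L^2$ norm is at most $Cu^2a_j^2$, because $|e^{\ii y}-1-\ii y|\le y^2/2$, $|1-\varphi(y)|\le\min(|y|,y^2/2)$ and $\E\eps_0^4\le A$. The sum over $j$ thus contributes at most $Cu^2m^{-1/2}$ to $\|T_1\|_2$.

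Products of the $\xi_{t,j}$ that involve different sets of innovations are orthogonal. Hence $\|\Theta_t\|_2\le1$ and, for $k\ge0$ and $y=u^2\rho(k)$,
\[
\big|\E\,\Theta_t\overline{\Theta}_{t+k}\big|\le\min\Big\{1,\sum_{\#S\ge2}\ \prod_{j\in S}u^2|a_ja_{j+k}|\Big\}\le\min(1,e^y-1-y)\le y^2.
\]
This covariance vanishes for $k\ge h$. By \eqref{eq:vh}, $\|\ave\Theta_t\|_2^2\le Cu^4v_h/m$, and so $\|T_1\|_2\le Cu^2r_{m,h}$.

\emph{Step 4: the term $T_2$.} By telescoping,
\[
e^{\ii uV_t}-\chi=\sum_{1\le j<h}\xi_{t,j}\prod_{1\le k<j}\varphi(a_ku)\prod_{j<k<h}e^{\ii ua_k\eps_{t-k}}.
\]
The two products and $\Delta_t$ are $\Fcal_{t-j-1}$-measurable. After multiplication by $e^{\ii u\Delta_t}-1$, the $j$-th terms therefore form a martingale difference sequence in $t$, with $L^2$ norms at most $u^2\delta|a_j|$. It follows that
\[
\|T_2\|_2\le Cu^2\delta h^dm^{-1/2}\le Cu^2(\delta^2+h^{2d}/m)\le Cu^2(\delta^2+r_{m,h}).\qedhere
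\]
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:cal} and Corollary~\ref{cor:sym}}\label{app:calproof}

\begin{proof}[Proof of Theorem~\ref{thm:cal}]
Let $\zeta_i$ and $\eta_i$ be the quantities of Lemma~\ref{lem:reduction} for the block $I_i$. Put $\omega_i=2\eta_i+2/m$ and $\Omega=\omega_1+\omega_2+\zeta_1^2+\zeta_2^2$, so that $\E\Omega\le C(\delta^2+r_{m,h})$. The fraction of the residuals of $I_i$ in any closed interval with midpoint $x$ and length $\ell$ is within $2\eta_i$ of $M(x-\zeta_i,\ell)$. Also $1-\alpha\le k_m/m\le1-\alpha+2/m$.

\emph{Step 1: the center.} Let $\widehat\ell$ be the length of the shortest interval on $I_1$. It contains at least $k_m$ residuals and every shorter interval contains fewer. By the continuity of $Q$,
\[
1-\alpha-\omega_1\le M(\chat-\zeta_1,\widehat\ell)\le Q(\widehat\ell)\le1-\alpha+\omega_1.
\]
Lemma~\ref{lem:geometry}(iii) gives $\cut{\widehat\ell-L_h}\le C\omega_1$, and then (i) gives $\Psi(\chat-\zeta_1)\le C\omega_1$. By (iv),
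\begin{equation}\label{eq:center}
\Psi(\chat-y)\le C(\Omega+y^2)\qquad\text{for every real }y.
\end{equation}

\emph{Step 2: the radius.} The same counting argument on $I_2$, for intervals centered at $\chat$, gives $|M(\chat-\zeta_2,2\qhat)-(1-\alpha)|\le\omega_2$. By Lemma~\ref{lem:geometry}(ii), for $0\le L\le\bar L$,
\begin{equation}\label{eq:radius}
\cut{2\qhat-L}\le C\big\{\omega_2+|M(\chat-\zeta_2,L)-(1-\alpha)|\big\}.
\end{equation}
Taking $L=L_h$ and using \eqref{eq:center}, we get $\cut{2\qhat-L_h}\le C\Omega$.

\emph{Step 3: coverage.} The variables $\chat$, $\qhat$ and $\Delta_{t_*}$ are $\Fcal_{t_*-h}$-measurable, and $U_{t_*}$ is independent of $\Fcal_{t_*-h}$. The conditional coverage is therefore $M(\chat-\Delta_{t_*},2\qhat)$. Its distance from $1-\alpha$ is at most
\[
\Psi(\chat-\Delta_{t_*})+C\cut{2\qhat-L_h}\le C(\Omega+\Delta_{t_*}^2),
\]
and taking expectations proves the coverage bound.

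\emph{Step 4: removing the truncation.} Let $s_i^2$ be the average of $e_t^2$ over $I_i$. Since $m-k_m+1\ge\alpha m/2$, the $k_m$-th smallest $|e_t|$ in $I_i$ is at most $Cs_i$. Hence $\widehat\ell\le Cs_1$ and $\qhat\le|\chat|+Cs_2$. The shortest interval contains at least $(1-\alpha)m$ residuals, one of which has $|e_t|\le Cs_1$, so $|\chat|\le Cs_1$. Using $s_i\le1+s_i^2$, we obtain $|2\qhat-L_h|\le C(1+\Omega')$ with
\[
\Omega'=\sum_{i=1,2}\Big\{\Big|\frac1m\sum_{t\in I_i}(U_t^2-\E U_t^2)\Big|+\frac1m\sum_{t\in I_i}\Delta_t^2\Big\}.
\]
Consequently $|2\qhat-L_h|\le C\cut{2\qhat-L_h}+C\Omega'$. By \eqref{eq:quad}, $|\Cov(U_s^2,U_t^2)|\le C\rho(s-t)^2$, and this covariance vanishes for $|s-t|\ge h$. Thus $\E\Omega'\le C(\delta^2+r_{m,h})$, which proves the length bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Apply Lemma~\ref{lem:reduction} to $e_t=G_t$, with $h=m$ and $\Delta_t=\sum_{j\ge m}a_j\eps_{t-j}$, so that $\delta^2\le Cm^{2d-1}\le Cr_{m,m}$. By Lemma~\ref{lem:geometry}(v), its conclusion remains true with $F_\infty$ in place of $F_m$. Inequality \eqref{eq:radius} holds on every realization and for any center. We use it with $\chat=\muhat-\mu$, with the function $M$ of horizon $\infty$, and with $L=2q_\alpha\le\bar L$. By symmetry $M(\cdot,L)$ is even. It equals $1-\alpha$ at zero and has a bounded second derivative, so $\cut{2\qhat-2q_\alpha}\le C(\omega_2+\chat^{\,2}+\zeta_2^2)$. Since $\qhat\le1+\chat^{\,2}+Cs_2$, the truncation is removed as in Step~4.
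\end{proof}

Laplace innovations violate the integral condition of Assumption~\ref{ass:innov}, but $\int|u\varphi(a_0u)\varphi(a_1u)|\,du$ is finite for them if $a_1\ne0$. For $h\ge2$, let $a_0\eps_t+a_1\eps_{t-1}$ play the role of $a_0\eps_t$ above, condition on $\Fcal_{t-2}$ in the definition of $\widetilde F$, and apply Step~1 of Lemma~\ref{lem:reduction} separately to even and odd $t$. The other steps are unchanged. Corollary~\ref{cor:sym} therefore holds in this case too, with a constant that also depends on $a_1$.

\section{Proofs for the Forecast}\label{app:forecast}

This appendix proves Theorems~\ref{thm:forecast} and~\ref{thm:upper}. The recursion \eqref{eq:ogd} is online gradient descent \citep{zinkevich} with an adaptive step \citep{streeter}, interleaved to allow for delay \citep{weinberger}. Averaging over starting times to turn a cumulative bound into a bound at one time of a stationary series is also used by \citet{han}. The usual analysis of a delay $h$ gives the rate $(h/n)^{1/2}$. The work below replaces $h$ by $v_h$, which is what the lower bound requires.

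\subsection{The Coefficients of the Oracle Forecast}

This subsection shows that one parameter of bounded norm approximates $\mu_t$. We first record a tail bound, whose order is familiar from the truncation of long-memory predictors \citep{godeta}. If $|c_j|\le(1+j)^{-1-d}$, then for $n\ge1$,
\begin{equation}\label{eq:tail}
\Big\|\sum_{j\ge n}c_jG_{-j}\Big\|_2^2\le\sum_{j\ge n}|c_j|\cdot\sup_j\sum_{k\ge n}|c_k|\rho(j-k)\le Cn^{-d}\big(n^{-1-d}n^{2d}+n^{2d-1}n^{-d}\big)\le\frac Cn,
\end{equation}
where the inner sum is split at $|j-k|=n$.

Assumption~\ref{ass:invert} gives $\eps_t=\sum_k\pi_kG_{t-k}$. Substituting this into $U_t$ yields
\begin{equation}\label{eq:psi}
\mu_t=g(X_t)+\sum_{j\ge0}\psi_jG_{t-h-j},\qquad\psi_j=-\sum_{i<h}a_i\pi_{h+j-i},\qquad1-\sum_{j\ge0}\psi_j=\sum_{i<h}a_i\sum_{k\ge0}\pi_k.
\end{equation}
The terms with $i<h/2$ contribute at most $Ch^d(h+j)^{-1-d}$ to $|\psi_j|$. The others contribute at most $Ch^{d-1}\min\{(1+j)^{-d},h(1+j)^{-1-d}\}$. Hence, for every $h\ge1$,
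\begin{equation}\label{eq:psibound}
|\psi_j|\le\frac{Ch^d}{(1+j)^d(h+j)},\qquad\sum_j|\psi_j|\le C,\qquad\sum_j\frac{\psi_j^2}{w_j}\le C\sum_j\frac{h^{2d}\log^2(e+j/h)}{(1+j)^{2d}(h+j)}\le R_0^2.
\end{equation}
Both sums are bounded by splitting them at $j=h$, with constants that depend only on $A$ and continuously on $d$. This defines $R_0$. Comparison with an integral gives $\sum_jw_j\le C$, and clearly $w_j\le1/h$.

\begin{lemma}[Approximation]\label{lem:approx}
Let $h\le n$ and $\theta^*=(\psi_jw_j^{-1/2})_{j<n}$. Then $|\theta^*|\le R_0$, and $b_t=\mu_t-\mu_t(\theta^*)$ satisfies $\E b_t^2\le C(\Ecal_n+h^{2d}/n)$ for $t>3n$.
\end{lemma}

\begin{proof}
Put $\nu_t=g(X_t)-\ghat(X_t)+\kappa_n$, so that $Z_t=G_t+\nu_t-\kappa_n$, and define $\bar G_t$ and $\bar\nu_t$ in the same way as $\bar Z_t$. The constant $\kappa_n$ cancels, and
\[
b_t=\Big\{\nu_t-\bar\nu_t-\sum_{j<n}\psi_j(\nu_{t-h-j}-\bar\nu_t)\Big\}+\sum_{j\ge n}\psi_jG_{t-h-j}-\bar G_t\sum_{j\ge n}\psi_j-\bar G_t\sum_{i<h}a_i\sum_k\pi_k.
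\]
All time indices in the braces exceed $n$, so that term has norm at most $C\Ecal_n^{1/2}$. The second term has norm at most $Ch^dn^{-1/2}$, by \eqref{eq:tail} and \eqref{eq:psibound}. By \eqref{eq:basic}, a sum of $k$ consecutive values of $G$ has norm at most $Ck^{1/2+d}$. The third term therefore has norm at most $Cn^{d-1/2}(h/n)^d=Ch^dn^{-1/2}$.

For the last term, $\sum_k\pi_k\bar G_{t-k}$ is an average of $n$ innovations, and $\|\bar G_t-\bar G_{t-k}\|_2\le C(k\wedge n)^{1/2+d}/n$. Thus
\[
\Big\|\bar G_t\sum_k\pi_k\Big\|_2\le n^{-1/2}+\frac Cn\sum_k(1+k)^{-1-d}(k\wedge n)^{1/2+d}\le Cn^{-1/2},
\]
and $\sum_{i<h}|a_i|\le Ch^d$ completes the proof.
\end{proof}

\subsection{The Size of the Gradients}

This subsection bounds the quantity that controls the regret of \eqref{eq:ogd}. It uses that the weights $w_j$ are spread over at least $h$ lags.

\begin{lemma}\label{lem:gradient}
For $h\le n$ and $R\ge R_0$, $\E\Gamma_K^{1/2}\le Cn(\Ecal_n+r_{n,h})$.
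\end{lemma}

\begin{proof}
Write $W_t=W_t^0+W_t^1+W_t^2$, where the $j$-th coordinates of the three vectors are $w_j^{1/2}$ times $G_{t-h-j}$, $-\bar G_t$ and $\nu_{t-h-j}-\bar\nu_t$. Sums over $s$ and $t$ below run over $B_i$. We have
\[
\gamma_i=2\sum_tW_t\{W_t^\top(\theta_i-\theta^*)-b_t-U_t\}.
\]
Let $\Lambda$ and $\Lambda^0$ be the operator norms of $\sum_tW_tW_t^\top$ and $\sum_tW_t^0W_t^{0\top}$. Then $|\sum_tW_tb_t|\le\Lambda+\sum_tb_t^2$ and $\Lambda\le3\Lambda^0+3\sum_t(|W_t^1|^2+|W_t^2|^2)$. As $|\theta_i-\theta^*|\le2R$, we get $|\gamma_i|\le C(P_i+P_i')$ with
\[
P_i=\Lambda^0+\sum_t|W_t^1|^2+\Big|\sum_tW_tU_t\Big|,\qquad P_i'=\sum_t\big(|W_t^2|^2+b_t^2\big).
\]
By Lemma~\ref{lem:approx}, $\E P_i'\le Ch(\Ecal_n+h^{2d}/n)$. We bound the three parts of $P_i$ in $L^2$.

First, splitting at $|k-l|=h$ gives, for every integer $l$,
\[
\sum_kw_k\rho(k-l)^2\le Cv_h/h+Ch^{4d-2}\le Cv_h/h.
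\]
The inner product $W_s^{0\top}W_t^0$ has mean at most $C\rho(s-t)$ in absolute value. By \eqref{eq:quad} and $2xy\le x^2+y^2$, its variance is at most
\[
C\sum_{j,k}w_jw_k\big\{\rho(k-j)^2+\rho(k-j+s-t)\rho(k-j-s+t)\big\}\le Cv_h/h.
\]
Bounding the operator norm by the Frobenius norm, we obtain $\E(\Lambda^0)^2\le\sum_{s,t}\E(W_s^{0\top}W_t^0)^2\le Chv_h$.

Second, \eqref{eq:quad} gives $\E\bar G_t^4\le Cn^{4d-2}$, so $\E(\sum_t|W_t^1|^2)^2\le Ch^2n^{4d-2}\le Ch^{4d}\le Chv_h$.

Third, $G_{t-h-j}U_t$ is centered, and \eqref{eq:quad} and \eqref{eq:vh} give
\[
\E\Big|\sum_tW_t^0U_t\Big|^2\le C\sum_jw_j\sum_{s,t}\big\{\rho(s-t)^2+\rho(s-t-h-j)\rho(s-t+h+j)\big\}\le Chv_h.
\]
The vector $W_t^1+W_t^2$ is $\Fcal_{t-h}$-measurable, so for each $k<h$ its products with $\eps_{t-k}$ are martingale differences in $t$. Minkowski's inequality over $k$ gives
\[
\E\Big|\sum_t(W_t^1+W_t^2)U_t\Big|^2\le Ch^{2d}\,h\,(n^{2d-1}+\Ecal_n)\le C(hv_h+h^{1+2d}\Ecal_n).
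\]
Altogether $\E P_i^2\le Ch(v_h+h^{2d}\Ecal_n)$. Since $Kh\le n$,
\[
\E\Gamma_K^{1/2}\le C\Big(\sum_i\E P_i^2\Big)^{1/2}+C\sum_i\E P_i'\le C\big\{(nv_h)^{1/2}+(h^{2d}\,n\Ecal_n)^{1/2}+n\Ecal_n+h^{2d}\big\}.
\]
The claim follows from $h^{2d}\le nr_{n,h}=(nv_h)^{1/2}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:forecast} and~\ref{thm:upper}}

\begin{proof}[Proof of Theorem~\ref{thm:forecast}]
The loss $\mathcal L_i(\theta)=\sum_{t\in B_i}\{Y_t-\mu_t(\theta)\}^2$ is convex, with gradient $\gamma_i$ at $\theta_i$. The projection does not increase the distance to $\theta^*$, so
\[
\mathcal L_i(\theta_i)-\mathcal L_i(\theta^*)\le\gamma_i^\top(\theta_i-\theta^*)\le\frac{\Gamma_i^{1/2}}{2R}\big(|\theta_i-\theta^*|^2-|\theta_{i+2}-\theta^*|^2\big)+\frac{R|\gamma_i|^2}{2\Gamma_i^{1/2}},
\]
with $0/0=0$. Since $\Gamma_i$ is nondecreasing and all distances are at most $2R$, summation by parts bounds the sum of the first terms by $2R\Gamma_K^{1/2}$ for each parity of $i$. The last terms sum to at most $R\Gamma_K^{1/2}$. Hence $\sum_i\{\mathcal L_i(\theta_i)-\mathcal L_i(\theta^*)\}\le5R\Gamma_K^{1/2}$ on every realization.

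For $t\in B_i$, both $\mu_t(\theta_i)$ and $\mu_t(\theta^*)$ are $\Fcal_{t-h}$-measurable, and $U_t$ is centered and independent of $\Fcal_{t-h}$. Taking expectations and using Lemmas~\ref{lem:approx} and~\ref{lem:gradient} gives
\[
\sum_{i=1}^K\sum_{t\in B_i}\E\{\mu_t(\theta_i)-\mu_t\}^2\le\sum_{i=1}^K\sum_{t\in B_i}\E b_t^2+5R\,\E\Gamma_K^{1/2}\le Cn(\Ecal_n+r_{n,h}).
\]
By stationarity, the $Kh$ terms on the left are the mean squared distances from $\mu_t$ of the $Kh$ shifted forecasts that make up $\muhat_t$. Jensen's inequality and $Kh\ge n/2$ prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We have $n\ge2/\alpha$ and $r_{n,h}\le Cr_{N,h}$. All calibration times exceed $4n$, so the forecasts can be computed from the data. For $h\le n$, apply Theorem~\ref{thm:cal} with $t_*=N+h$ and the value of $\delta^2$ given by Theorem~\ref{thm:forecast}.

Let $h>n$. The interval \eqref{eq:interval} does not change when a constant is subtracted from all forecasts, so we may take $\muhat_t=\ghat(X_t)-\kappa_n$, which is $\Fcal_{t-n}$-measurable for $t>4n$. Apply Theorem~\ref{thm:cal} at horizon $n$, again with $t_*=N+h$. The difference between the oracle forecast at that horizon and $\muhat_t$ is $\nu_t+\sum_{j\ge n}a_j\eps_{t-j}$, so we may take $\delta^2=C(\Ecal_n+n^{2d-1})\le C(\Ecal_n+r_{n,n})$. Jensen's inequality transfers the coverage bound from $\Fcal_{N+h-n}$ to the smaller field $\Fcal_N$, and Lemma~\ref{lem:geometry}(v) replaces $L_n$ by $L_h$.
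\end{proof}

\section{Proofs for Section~\ref{sec:minimax}}\label{app:lower}

This appendix uses the two-point and hypercube methods \citep[Chapter~2]{tsybakov} in the following form. If two laws $\Prob$ and $\Prob'$ have Kullback--Leibler divergence at most $1/2$, their total variation distance is at most $1/2$ by Pinsker's inequality. Hence nonnegative functions $\mathcal L$ and $\mathcal L'$ of the data with $\mathcal L+\mathcal L'\ge\lambda$ satisfy
\begin{equation}\label{eq:lecam}
\E\mathcal L+\E'\mathcal L'\ge\lambda/2.
\end{equation}
We add to the data all covariates, the innovations $(\eps_t)_{t\le0}$, and any independent randomness used by the procedure. This can only help the procedure.

\subsection{Proof of Theorem~\ref{thm:lower}}

The two models differ by a second long-memory factor that is damped beyond the horizon. Put $H=h\wedge N$, $\varrho=1-1/H$ and $\tau=c_0(Nv_H)^{-1/2}$, with $c_0\le1/4$ to be chosen. Define
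\[
\sum_ja_jz^j=(1-z)^{-d},\qquad B(z)=\sum_kb_kz^k=(1-\varrho z)^{-2d},\qquad\sum_ja_j'z^j=(1-z)^{-d}\{1+\tau B(z)\}.
\]
For $y>0$, the coefficients of $(1-z)^{-y}$ are positive and of exact order $(1+j)^{y-1}$. Together with \eqref{eq:vh}, this gives
\begin{equation}\label{eq:bsums}
\sum_kb_k=H^{2d},\qquad\sum_kb_k^2\le C\Big(v_H+H^{4d-2}\sum_k\varrho^k\Big)\le Cv_H,\qquad\tau H^{2d}\le c_0.
\end{equation}

\emph{Step 1: both models belong to the class.} We use the contour of \citet{flajolet}. On the set $\mathcal D=\{z\ne1:\ |z|\le3,\ |\arg(z-1)|\ge\pi/4\}$ we have $|1-\varrho z|=|H^{-1}+\varrho(1-z)|\ge(\sqrt2H)^{-1}$, and so $|\tau B(z)|\le\sqrt2c_0\le1/2$. Let $\Phi$ be one of the two generating functions or the reciprocal of one. Then $\Phi$ is analytic near $\mathcal D$, and $|\Phi(z)|\le2|1-z|^y$ on $\mathcal D$, with $y=-d$ or $y=d$ respectively.

Compute the $j$-th coefficient of $\Phi$ by Cauchy's formula along the boundary of $\mathcal D\cap\{|z-1|\ge1/(j+2)\}$. On the small arc $|z|^{-j-1}\le e$, so this arc contributes at most $C(1+j)^{-y-1}$. On the two segments $z=1+xe^{\pm\ii\pi/4}$ we have $x\le4$ and $|z|\ge e^{x/4}$, so they contribute at most $C\int_0^\infty x^ye^{-(j+1)x/4}dx\le C(1+j)^{-y-1}$. The outer arc contributes at most $C3^{-j}$. Since $a_0,a_0'\ge1$, Assumptions~\ref{ass:memory} and~\ref{ass:invert} hold with a constant $A_0$ that depends only on $\beta$.

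\emph{Step 2: the oracle lengths differ.} For $k<H$ we have $\varrho^k\ge1/e$. Hence for $j<H$ the difference $a_j'-a_j$ is at least $\tau/e$ times the $j$-th coefficient of $(1-z)^{-3d}$, and it is nonnegative for all $j$. Therefore
\[
\sum_{j<h}(a_j'^2-a_j^2)\ge c\tau\sum_{j<H}(1+j)^{d-1}(1+j)^{3d-1}=c\tau v_H=c\,c_0\,r_{N,h}.
\]
For normal innovations, $L_h$ is a constant multiple of $(\sum_{j<h}a_j^2)^{1/2}$, and these sums lie in $[1,C]$. Thus $L_h'-L_h\ge c\,c_0\,r_{N,h}$.

\emph{Step 3: the laws are close.} Given the added data and $Y_1,\ldots,Y_{t-1}$, the response $Y_t$ is $N(m_t,1)$ in the first model and $N(m_t',(1+\tau)^2)$ in the second. Here $m_t$ and $m_t'$ are functions of the conditioning variables. With $\pi_j$ the coefficients of $(1-z)^d$,
\[
Y_t-m_t=\sum_{j<t}\pi_j\Big(Y_{t-j}-\sum_{i\le0}a_{t-j-i}\eps_i\Big).
\]
We now work under the second model and write $Y_t=G_t+D_t$, where $G_t=\sum_ja_j\eps_{t-j}$ and $D_t=\tau\sum_kb_kG_{t-k}$. Then $Y_t-m_t=\eps_t+\xi_t$, with
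\[
\xi_t=\sum_{j<t}\pi_jD_{t-j}=\tau\sum_kb_k\eps_{t-k}-S_t,\qquad S_t=\sum_{j\ge t}\pi_jD_{t-j}.
\]
We also have $\xi_t=\tau\eps_t+m_t'-m_t$. By the chain rule, the divergence of the second law from the first is
\[
\frac12\sum_{t=1}^N\big\{(1+\tau)^2-1-2\log(1+\tau)+\E(m_t'-m_t)^2\big\}\le\sum_{t=1}^N\E\xi_t^2\le CN\tau^2v_H+2\sum_{t=1}^N\E S_t^2.
\]
It remains to bound the boundary terms $S_t$. Splitting the spectral integral at $|\lambda|=1/H$ and using \eqref{eq:bsums},
\[
\E D_0^2=\frac{\tau^2}{2\pi}\int_{-\pi}^{\pi}\frac{|B(e^{\ii\lambda})|^2}{|1-e^{\ii\lambda}|^{2d}}\,d\lambda\le C\tau^2\big(H^{4d}H^{2d-1}+H^{2d}v_H\big)\le C\tau^2H^{2d}v_H.
\]
Minkowski's inequality over $j$ gives $\E S_t^2\le Ct^{-2d}\,\E D_0^2$, so $\sum_{t\le H}\E S_t^2\le C\tau^2Hv_H$. For $t>H$, Minkowski's inequality over $k$ and \eqref{eq:tail} give $\E S_t^2\le C\tau^2H^{4d}/t\le C\tau^2v_H$. The divergence is therefore at most $CN\tau^2v_H=Cc_0^2$, which is at most $1/2$ for a small $c_0=c_0(\beta)$. Step~2 and \eqref{eq:lecam} now prove \eqref{eq:lowerlength}.

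\emph{Step 4: intervals.} An interval of length $\ell$ has conditional coverage at most $Q(\ell)$. If $\ell<L_h\le\bar L$, Lemma~\ref{lem:geometry}(iii) gives $L_h-\ell\le C\{1-\alpha-Q(\ell)\}$. Hence, on every realization,
\[
|\len\Chat-L_h|\le(\len\Chat-L_h)_++C\{1-\alpha-\Prob(Y_{N+h}\in\Chat\mid\Fcal_N)\}_+,
\]
and \eqref{eq:loweronesided} follows from \eqref{eq:lowerlength} with $\widehat L=\len\Chat$.\qed

\subsection{Proof of Theorem~\ref{thm:minimax}}

\emph{Step 1: the upper bound.} We follow the idea of \citet{efromovich}. Divide $[0,1]^p$ into $J^p$ equal cubes, with $J=\lceil N^{1/(2s+p)}\rceil$. Let $1,\phi_1,\phi_2,\ldots$ be an orthonormal basis of the space of piecewise polynomials of degree at most $\lfloor s\rfloor$ on these cubes. This space has dimension at most $CJ^p$, and by Taylor's formula it approximates $g$ within $CJ^{-s}$. Put
\[
\ghat=\sum_{k\ge1}\Big\{\frac1n\sum_{t=1}^nY_t\phi_k(X_t)\Big\}\phi_k.
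\]
Since $\E\phi_k(X_t)=0$ and the covariates are i.i.d.\ and independent of $(G_t)$, the variables $Y_t\phi_k(X_t)$ are uncorrelated over $t$, whatever the memory. They have mean $\int g\phi_k$ and variance at most $C$. Thus \eqref{eq:train} holds with $\kappa_n=-\int g$ and $\Ecal_n=C(J^{-2s}+J^p/n)\le CN^{-2s/(2s+p)}$. Theorem~\ref{thm:upper} with $R=R_0$ gives the upper bound.

\emph{Step 2: reduction to the midpoint.} Theorem~\ref{thm:lower} gives the lower bound $c\,r_{N,h}$. As $r_{N,h}\ge N^{-1/2}$, it remains to prove the lower bound $cN^{-2s/(2s+p)}$ for large $N$. Take normal innovations and the coefficients of $(1-z)^{-d}$. Then $U_0$ is normal with variance in $[1,C]$, so $\Psi(x)\ge c\cut x^2$. We may assume that $\Chat$ is bounded, since otherwise its risk is infinite. Let $\widehat x$ be its midpoint. The conditional coverage is $M(\widehat x-\mu_{N+h},\len\Chat)$, and Lemma~\ref{lem:geometry}(i) gives
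\[
\Risk_h(\Chat)\ge c\,\E\Psi(\widehat x-\mu_{N+h})\ge c\,\E\cut{\widehat x-\mu_{N+h}}^2.
\]

\emph{Step 3: a hypercube.} For each of the $J^p$ cubes, let $f_k$ be a rescaled copy of one smooth function with values in $[0,1]$, supported inside the cube and equal to one on the concentric cube of half the side. For $\sigma\in\{0,1\}^{J^p}$ put $g_\sigma=\tau\sum_k\sigma_kf_k$, now with $\tau=c_0J^{-s}$. These functions have H\"older norm at most one if $c_0$ is small. Let $\mathcal A_k$ be the event that
\[
f_k(X_{N+h})=1,\qquad\sum_{t=1}^Nf_k(X_t)\le4NJ^{-p},\qquad\sum_{j<N}|\psi_j|f_k(X_{N-j})\le\frac12.
\]
The events $\mathcal A_k$ are disjoint. By independence, Markov's inequality and \eqref{eq:psibound}, $\Prob(\mathcal A_k)\ge(2J)^{-p}/2$ for large $N$, uniformly in $h$.

Fix covariates in $\mathcal A_k$, and let $\sigma$ and $\sigma'$ differ only in coordinate $k$. The two conditional laws of the data have divergence at most $\frac12(\sum_j|\pi_j|)^2\tau^2\sum_{t\le N}f_k(X_t)^2\le Cc_0^2\le1/2$. By \eqref{eq:psi}, the oracle forecast under $g_\sigma$ is the following function of the data:
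\[
\mu_{N+h}=g_\sigma(X_{N+h})+\sum_{j<N}\psi_j\{Y_{N-j}-g_\sigma(X_{N-j})\}+\sum_{j\ge N}\psi_jG_{N-j}.
\]
On $\mathcal A_k$ it changes by at least $\tau/2$ when $\sigma$ is replaced by $\sigma'$. By \eqref{eq:lecam}, the two conditional expectations of $\cut{\widehat x-\mu_{N+h}}^2$ sum to at least $\tau^2/32$. Integrating over $\mathcal A_k$, summing over $k$ and averaging over $\sigma$ gives
\[
\max_\sigma\E\cut{\widehat x-\mu_{N+h}}^2\ge c\tau^2\ge cN^{-2s/(2s+p)},
\]
which completes the proof.\qed

\end{document}
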